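\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\hM}{\hat{M}}
\newcommand{\hg}{\hat{g}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hv}{\hat{v}}
\newcommand{\hZ}{\hat{Z}}
\newcommand{\RDist}{\mathcal{D}_{\mathrm{R}}}
\newcommand{\EDist}{\mathcal{E}}
\newcommand{\VDist}{\mathcal{V}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\wRol}{\widetilde{\mathsf{Rol}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Kil}{\mathrm{Kil}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

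\begin{document}

\title{Two Short Proofs on the Symmetries of the Rolling Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Chitour, Godoy Molina and Kokkonen on a pair of Riemannian manifolds $M$ and $\hM$ rolling without slipping or twisting. The first identifies the symmetries that fix the contact point on $M$ with the Killing fields of $\hM$, and concludes that the rolling distribution can be a principal connection over $M$ only if $\hM$ has constant curvature. We need just one of its two original hypotheses, namely that the rolling curvature be invertible on an open dense set. The second says that the rolling distribution of two spaces of distinct constant curvatures is not flat in dimension $n\geq3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The question of how many symmetries a distribution can have goes back at least to \'E.~Cartan~\cite{cartan}. Among distributions with growth vector $(2,3,5)$, the largest symmetry algebra is the exceptional algebra $\mathfrak g_2$. It occurs for the flat ones, that is, those locally equivalent to their nilpotent approximation. Two spheres in three-space rolling on each other give a flat distribution exactly when one radius is three times the other. This ratio has been explained from several points of view, see~\cite{zelenko,agrachev,BM} and, more recently,~\cite{the,erickson}.

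Rolling in higher dimensions was considered by Nomizu~\cite{nomizu} and formulated intrinsically in~\cite{CK1,GGMS}. For two Riemannian manifolds $(M,g)$ and $(\hM,\hg)$ of dimension $n$, the constraints define a distribution $\RDist$ of rank $n$ on a state space $Q$ fibered over $M$. When $\hM$ is a simply connected space form, $\RDist$ is a principal connection~\cite{CK2}. Chitour, Godoy Molina and Kokkonen~\cite[Theorem~4.10]{CGK} obtained a converse by showing that all symmetries tangent to the fibers of $Q\to M$ come from Killing fields of $\hM$. They assume that both the rolling curvature and the curvature operator of $M$ are generically invertible. They also proved that $\RDist$ is not flat for spaces of distinct constant curvatures when $n\geq3$~\cite[Theorem~5.4]{CGK}. We know of no proofs of these theorems other than the original ones.

In this paper we reprove both theorems, the first without the hypothesis on the curvature operator of $M$. As in~\cite[Proposition~3.2]{CGK}, we begin by projecting a symmetry to $M\times\hM$. The original argument continues by differentiating the symmetry equations repeatedly (Propositions~4.7 and~4.8 and Corollary~4.9 there), and then inverting the curvature of $M$. We use instead a single first order equation. It has two terms, one odd and one even in a tangent vector of $M$, so both vanish, and this says that the projection is a Killing field of $\hM$. The equation expresses that the graph of an isometry is null for the difference of the two metrics. This point of view is due, for surfaces, to An and Nurowski~\cite{AN}; in that dimension, the correspondence between projectable symmetries and conformal Killing fields is described in~\cite[Section~2.2]{NST}.

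For the second theorem, we keep the first two steps of the original proof~\cite[Lemmas~5.5 and~5.6]{CGK} and prove the parts of them that we need. Its four remaining lemmas and its closing computation are replaced by the observation that a Euclidean sphere contains no line segment. No result about rolling is taken from the literature: the starting point of both proofs is the pair of structure equations of a Riemannian metric.

The plan is the following. Section~\ref{sec:not} describes the model and derives three bracket formulas. In Section~\ref{sec:symm} we lift Killing fields to $Q$ and project symmetries to $M\times\hM$. The first theorem is proved in Section~\ref{sec:principal}. The second is proved in Section~\ref{sec:flat}, which depends only on Section~\ref{sec:not}.

\section{Notations and terminology}\label{sec:not}

Throughout, $(M,g)$ and $(\hM,\hg)$ are connected oriented Riemannian manifolds of dimension $n\geq2$, not necessarily complete. The \emph{state space} $Q$ consists of the triples $q=(x,\hx;A)$, where $A\colon T_xM\to T_{\hx}\hM$ is an orientation preserving linear isometry. We write $\pi_Q$, $\pi_{Q,M}$ and $\pi_{Q,\hM}$ for its projections to $M\times\hM$, $M$ and $\hM$. The fibers of $\pi_Q$ are copies of $\SO(n)$, and those of $\pi_{Q,M}$ are copies of the oriented orthonormal frame bundle $F(\hM)$. In both cases they are connected.

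\begin{definition}
A curve $(x(t),\hx(t);A(t))$ in $Q$ is a \emph{rolling curve} if $\dot{\hx}=A\dot x$ (no slipping) and $A$ sends parallel fields along $x(t)$ to parallel fields along $\hx(t)$ (no twisting). The velocities of these curves form the \emph{rolling distribution} $\RDist$.
\end{definition}

Bivectors act as skew-symmetric maps by $(u\wedge v)w=\langle v,w\rangle u-\langle u,w\rangle v$, and a space of constant curvature $K$ has curvature tensor $R(u,v)=K\,u\wedge v$. If $R$ and $\hat R$ are the curvature tensors of $M$ and $\hM$, the \emph{rolling curvature} at $q=(x,\hx;A)$ is the endomorphism of $\bigwedge^2T_xM$ given by
\[
\wRol_q(u\wedge v)=R(u,v)-A^{-1}\hat R(Au,Av)A .
\]

We compute with moving frames, as is done in~\cite{BH} for surfaces; see also~\cite{grong}. Let $e$ be an oriented orthonormal frame on an open set $U\subset M$. We use it to identify $T_xM$ with $\R^n$, and $\pi_{Q,M}^{-1}(U)$ with $U\times F(\hM)$ through $q\mapsto(x,Ae)$. Let $\theta,\omega,\Omega$ be the coframe, connection form and curvature form of $e$. Let $\hat\theta,\hat\omega,\hat\Omega$ be the canonical form, Levi-Civita connection form and curvature form of $F(\hM)$. Regard all of them as forms on $\pi_{Q,M}^{-1}(U)$. Thus $\theta(X)=v$ and $\hat\theta(X)=A^{-1}\hv$ when $(\pi_Q)_*X=(v,\hv)$. The structure equations~\cite[Chapter~III]{KN} read
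\[
\diff\theta=-\omega\wedge\theta,\qquad \diff\omega=\Omega-\omega\wedge\omega,
\]
and likewise with hats. Put
\[
\eta=\hat\theta-\theta,\qquad \tau=\hat\omega-\omega .
\]
Then $(\theta,\tau,\eta)\colon T_qQ\to\R^n\oplus\so(n)\oplus\R^n$ is an isomorphism. No slipping means $\eta=0$. No twisting means $\tau=0$, because a vector has the same components in $e$ as its image has in $Ae$. Hence
\[
\RDist=\ker\eta\cap\ker\tau,\qquad
\VDist:=\ker(\pi_Q)_*=\ker\eta\cap\ker\theta,\qquad
\EDist:=\RDist\oplus\VDist=\ker\eta .
\]

The following standard formulas contain all that we need to know about brackets.

\begin{proposition}\label{pr:brackets}
Let $X$ and $Y$ be local vector fields on $Q$. If both are sections of $\EDist$, then
\begin{equation}\label{eq:eta}
\eta([X,Y])=\tau(X)\theta(Y)-\tau(Y)\theta(X).
\end{equation}
If both are sections of $\RDist$, then
\begin{equation}\label{eq:tau}
\eta([X,Y])=0,\qquad \tau([X,Y])=\wRol\big(\theta(X)\wedge\theta(Y)\big).
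\end{equation}
If $X$ is arbitrary and $q(t)$ is an integral curve of a section $Y$ of $\VDist$, then
\begin{equation}\label{eq:vert}
\frac{\diff}{\diff t}\,(\pi_Q)_*X|_{q(t)}=(\pi_Q)_*[Y,X]|_{q(t)} .
\end{equation}
Here $\pi_Q(q(t))$ is constant, so the derivative is taken in a fixed tangent space of $M\times\hM$.
\end{proposition}

\begin{proof}
Subtracting the structure equations gives
\[
\diff\eta=-\hat\omega\wedge\eta-\tau\wedge\theta,\qquad
\diff\tau=\hat\Omega-\Omega-\hat\omega\wedge\tau-\tau\wedge\omega .
\]
Since $\alpha([X,Y])=-\diff\alpha(X,Y)$ for any one-form $\alpha$ annihilating $X$ and $Y$, we obtain \eqref{eq:eta} and \eqref{eq:tau}. For \eqref{eq:vert}, let $f$ be a function pulled back from $M\times\hM$. Then $Yf=0$, so $Y(Xf)=[Y,X]f$.
\end{proof}

In particular, \eqref{eq:tau} shows that
\begin{equation}\label{eq:derived}
\RDist+[\RDist,\RDist]=\EDist\quad\text{wherever $\wRol$ is invertible.}
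\end{equation}

\section{Lifting and Projecting Symmetries}\label{sec:symm}

\begin{definition}
A vector field $S$ on $Q$ is a \emph{symmetry} of $\RDist$ if $[S,Y]$ is a section of $\RDist$ whenever $Y$ is. We denote by $\Sym_0(\RDist)$ the Lie algebra of symmetries with $(\pi_{Q,M})_*S=0$, and by $\Kil(\hM,\hg)$ the Lie algebra of Killing fields of $\hM$.
\end{definition}

\begin{example}\label{ex:lift}
Let $\hZ\in\Kil(\hM,\hg)$ have local flow $\phi_t$. The maps
\[
(x,\hx;A)\longmapsto\big(x,\phi_t(\hx);(\phi_t)_*\circ A\big)
\]
send rolling curves to rolling curves, since isometries preserve parallel transport. Their generator is therefore an element of $\Sym_0(\RDist)$, which we call the \emph{lift} of $\hZ$.
\end{example}

The next two lemmas transfer the study of $\Sym_0(\RDist)$ from $Q$ to $M\times\hM$.

\begin{lemma}\label{le:injective}
A symmetry $S$ of $\RDist$ with $(\pi_Q)_*S=0$ is zero.
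\end{lemma}

\begin{proof}
We have $\theta(S)=\eta(S)=0$. For every section $Y$ of $\RDist$, formula \eqref{eq:eta} gives $0=\eta([S,Y])=\tau(S)\theta(Y)$. As $\theta(Y)$ is arbitrary, $\tau(S)=0$.
\end{proof}

\begin{lemma}\label{le:project}
Suppose that $\wRol$ is invertible on an open dense set $O\subset Q$. Then every $S\in\Sym_0(\RDist)$ projects under $\pi_Q$ to a vector field $(0,\hZ)$ on $M\times\hM$, where $\hZ(x,\hx)\in T_{\hx}\hM$.
\end{lemma}

\begin{proof}
Let $Y$ be a section of $\VDist\subset\EDist$. By \eqref{eq:derived} and the Jacobi identity, $S$ preserves $\EDist$ on $O$. Hence $\eta([Y,S])=0$ on $O$, and everywhere by continuity. Also $\theta([Y,S])=0$, because $Y$ and $S$ are both tangent to the fibers of $\pi_{Q,M}$. Thus $(\pi_Q)_*[Y,S]=0$, and by \eqref{eq:vert} the vector $(\pi_Q)_*S$ is constant on each of the connected fibers of $\pi_Q$.
\end{proof}

\section{Killing Fields and Principal Bundle Structure}\label{sec:principal}

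The key step towards the first theorem is the following proposition. It involves no assumption on curvature.

\begin{proposition}\label{pr:parity}
If a symmetry $S$ of $\RDist$ projects to a vector field $\xi=(0,\hZ)$ on $M\times\hM$, then $\hZ$ is independent of $x$ and is a Killing field of $(\hM,\hg)$.
\end{proposition}

\begin{proof}
Give $M\times\hM$ the indefinite metric $h=(-g)\oplus\hg$, whose Levi-Civita connection $\overline\nabla$ is the product connection. Vectors of $\RDist$ project to vectors $(v,Av)$, so $H=\pi_Q^*h$ vanishes on any two vectors of $\RDist$. For every section $Y$ of $\RDist$, therefore,
\[
(\pi_Q^*\Lie_\xi h)(Y,Y)=(\Lie_SH)(Y,Y)=S\big(H(Y,Y)\big)-2H([S,Y],Y)=0,
\]
where $\Lie$ denotes the Lie derivative.

Let $v\in T_xM$ and $\hv\in T_{\hx}\hM$ be any unit vectors. Since $n\geq2$, some state $(x,\hx;A)$ satisfies $Av=\hv$, so $u=(v,\hv)$ is the projection of a vector of $\RDist$. Hence $0=\frac12(\Lie_\xi h)(u,u)=h(\overline\nabla_u\xi,u)$, that is,
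\begin{equation}\label{eq:parity}
\hg(\partial_v\hZ,\hv)+\hg(\hat\nabla_{\hv}\hZ,\hv)=0 .
\end{equation}
Here $\partial_v\hZ$ is the ordinary derivative of $\hZ(\cdot,\hx)\colon M\to T_{\hx}\hM$, and $\hat\nabla_{\hv}\hZ$ is the covariant derivative of the vector field $\hZ(x,\cdot)$ on $\hM$.

Replacing $v$ by $-v$ changes the sign of the first term of \eqref{eq:parity} and leaves the second unchanged. So both terms vanish, for all $v$ and $\hv$. The vanishing of the first says that $\hZ$ does not depend on $x$, since $M$ is connected. The vanishing of the second is the Killing equation.
\end{proof}

We can now prove the first theorem.

\begin{theorem}\label{th:sym0}
Suppose that $\wRol$ is invertible on an open dense subset of $Q$. Then lifting is an isomorphism of Lie algebras
\[
\Kil(\hM,\hg)\cong\Sym_0(\RDist).
\]
If, moreover, $\pi_{Q,M}\colon Q\to M$ has a principal bundle structure for which $\RDist$ is a principal connection, then $(\hM,\hg)$ has constant sectional curvature.
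\end{theorem}

\begin{proof}
By Lemma~\ref{le:project} and Proposition~\ref{pr:parity}, each $S\in\Sym_0(\RDist)$ is $\pi_{Q,\hM}$-related to a Killing field $\hZ$ of $\hM$. The map $S\mapsto\hZ$ is thus a homomorphism of Lie algebras. It is injective by Lemma~\ref{le:injective}, and by Example~\ref{ex:lift} it is surjective, with the lift as its inverse.

For the last assertion, fix $x\in M$ and a two-plane $P\subset T_xM$. On the fiber $\pi_{Q,M}^{-1}(x)$, let $f(x,\hx;A)$ be the sectional curvature of $\hM$ along $AP$. Isometries preserve curvature, so $f$ is annihilated by all lifts of Killing fields, that is, by all of $\Sym_0(\RDist)$. If $\RDist$ is a principal connection, the fundamental vector fields of the action belong to $\Sym_0(\RDist)$ and span the tangent spaces of this connected fiber. Then $f$ is constant. Every tangent two-plane of $\hM$ has the form $AP$, so $\hM$ has constant curvature.
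\end{proof}

\begin{remark}
In~\cite[Theorem~4.10]{CGK} the Killing algebra is written $\mathrm{Iso}(\hM,\hg)$; it is the Lie algebra of the isometry group when $\hM$ is complete. That theorem also requires $R$ to be invertible, which excludes, for instance, $M=\R^n$. The remaining hypothesis cannot simply be omitted. If $M=\hM=\R^n$, then $A$ is constant along rolling curves, and the flow $(x,\hx;A)\mapsto(x,\hx+t\varphi(A);A)$ preserves $\RDist$ for every smooth $\varphi\colon\SO(n)\to\R^n$.
\end{remark}

\begin{remark}
In the opposite direction, let $\hM$ be complete, simply connected and of constant curvature. Its orientation preserving isometries act simply transitively on $F(\hM)$. Acting on $Q$ as in Example~\ref{ex:lift}, they make $\pi_{Q,M}$ a principal bundle and preserve $\RDist$, which is complementary to the fibers. This is the principal connection of~\cite{CK2}.
\end{remark}

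\section{Spaces of Constant Curvature and Flatness}\label{sec:flat}

In this section $M$ and $\hM$ have constant curvatures $K\neq\hat K$. Then $\wRol$ is multiplication by $\kappa:=K-\hat K\neq0$.

\subsection{The Nilpotent Approximation}

By \eqref{eq:eta} and \eqref{eq:tau}, sections $X,Y,Z$ of $\RDist$ satisfy
\begin{equation}\label{eq:symbol}
\tau([X,Y])=\kappa\,\theta(X)\wedge\theta(Y),\qquad
\eta([[X,Y],Z])=\kappa\,\big(\theta(X)\wedge\theta(Y)\big)\theta(Z).
\end{equation}
So successive brackets of $\RDist$ generate the flag $\RDist\subset\EDist\subset TQ$. At every point, the forms $\theta$, $\tau/\kappa$ and $\eta/\kappa$ identify the associated graded Lie algebra $\RDist\oplus(\EDist/\RDist)\oplus(TQ/\EDist)$ with
\[
\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2\oplus\mathfrak n_3=\R^n\oplus\so(n)\oplus\R^n .
\]
Its brackets are $[u,v]=u\wedge v\in\mathfrak n_2$ and $[C,v]=Cv\in\mathfrak n_3$ for $u,v\in\mathfrak n_1$ and $C\in\mathfrak n_2$, and those of degree greater than three vanish. The \emph{nilpotent approximation} of $\RDist$ is the left invariant distribution defined by $\mathfrak n_1$ on the simply connected group with Lie algebra $\mathfrak n$, cf.~\cite{bellaiche}. One calls $\RDist$ \emph{flat} if local diffeomorphisms carry this distribution to $\RDist$.

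Such a diffeomorphism carries the standard bases of $\mathfrak n_1$ and $\mathfrak n_3$ to a local frame $N_1,\dots,N_n$ of $\RDist$ and to vector fields $Z_1,\dots,Z_n$. With $N_{ij}:=[N_i,N_j]$, they satisfy
\begin{equation}\label{eq:flat}
[N_{ij},N_k]=\delta_{jk}Z_i-\delta_{ik}Z_j,\qquad
[N_{ij},N_{kl}]=0,\qquad [N_{ij},Z_k]=0 .
\end{equation}

\subsection{Non-Flatness in Dimension at Least Three}

\begin{theorem}\label{th:flat}
Let $M$ and $\hM$ have distinct constant curvatures and dimension $n\geq3$. Then $\RDist$ is not flat on any nonempty open subset of $Q$.
\end{theorem}

Suppose, to the contrary, that vector fields as in \eqref{eq:flat} exist on some open set. Put $w_i=\theta(N_i)$. At each point, $w_1,\dots,w_n$ is a basis of $\R^n$.

\begin{lemma}\label{le:vertical}
Every $N_{ij}$ is a section of $\VDist$.
\end{lemma}

\begin{proof}
We know that $\eta(N_{ij})=0$ and $\tau(N_{ij})=\kappa\,w_i\wedge w_j$, and must show that the functions $c_{ijk}=\langle\theta(N_{ij}),w_k\rangle$ vanish. For distinct $i,j,k$, formula \eqref{eq:eta} turns $[N_{ij},N_{ik}]=0$ into
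\begin{align*}
0&=(w_i\wedge w_j)\theta(N_{ik})-(w_i\wedge w_k)\theta(N_{ij})\\
&=(c_{ikj}-c_{ijk})w_i-c_{iki}w_j+c_{iji}w_k .
\end{align*}
Hence $c_{ijk}=c_{ikj}$ and $c_{iji}=0$, while $c_{iij}=0$ trivially. Since $n\geq3$, every pair $i\neq j$ belongs to such a triple. So $c$ is symmetric in its last two indices, whether or not the indices are distinct. It is also skew-symmetric in the first two. A cyclic permutation therefore changes its sign, and $c_{ijk}=-c_{kij}=c_{jki}=-c_{ijk}$.
\end{proof}

\begin{lemma}\label{le:norm}
At every point, $|w_2|=|w_3|$ and $\eta(Z_1)\neq0$.
\end{lemma}

\begin{proof}
For $j=2,3$ we have $Z_1=[N_{1j},N_j]$, so \eqref{eq:symbol} gives
\[
\eta(Z_1)=\kappa\big(|w_j|^2w_1-\langle w_1,w_j\rangle w_j\big).
\]
Both claims follow by reading off the coefficient of $w_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:flat}]
Let $q(t)$ be an integral curve of $N_{12}$. By Lemma~\ref{le:vertical} it stays in one fiber of $\pi_Q$. The vectors
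\[
u_j(t)=(\pi_Q)_*N_j|_{q(t)}=(w_j,Aw_j)|_{q(t)}
\]
thus lie in one Euclidean space $T_xM\oplus T_{\hx}\hM$, with inner product $g\oplus\hg$. By \eqref{eq:flat}, we have $[N_{12},N_3]=0$, $[N_{12},N_2]=Z_1$ and $[N_{12},Z_1]=0$. Formula \eqref{eq:vert} translates these relations into
\[
\dot u_3=0,\qquad \dot u_2=(\pi_Q)_*Z_1,\qquad \ddot u_2=0 .
\]
By Lemma~\ref{le:norm}, $|u_2|^2=2|w_2|^2=2|w_3|^2=|u_3|^2$, which is constant. So $u_2$ moves uniformly along a line while staying on a sphere, and
\[
0=\frac{\diff^2}{\diff t^2}|u_2|^2=2|\dot u_2|^2 .
\]
Hence $(\pi_Q)_*Z_1=0$ along $q(t)$, contradicting $\eta(Z_1)\neq0$.
\end{proof}

\end{document}
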